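# Whittle's likelihood is least favourable: exact minimax estimation of the structure factor of spatial point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the structure factor can be estimated in the neighbourhood of a given stationary point process. In the first part, we consider any process that remains mixing in a weak external field, such as the Thomas, Ginibre and Matérn hard-core processes. We construct a family of stationary processes passing through it whose exact likelihood ratio is asymptotically Whittle's. In the second part, we deduce that, for every Hölder regularity, the local minimax risk at a frequency is asymptotically equal to that of a Gaussian white noise model. It is reached by second-order statistics, so higher-order information cannot reduce it. In weaker neighbourhoods, the lower bound needs no mixing assumption. Finally, we obtain the exact local minimax risk for the integrated loss in closed form, and we attain it with a single estimator that has no tuning parameter.

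## 1. Introduction

Since Bartlett [2], spectral inference for a stationary point pattern has rested on the periodogram, whose target is the structure factor $S$. Kernel and multitaper estimators [17, 18, 28], parametric contrasts [30] and tests of hyperuniformity [4, 19] are all built from such quadratic statistics. They are usually calibrated through Whittle's approximation [29], which treats the Fourier coefficients of the pattern like those of a Gaussian field. Central limit theorems [6, 19, 30] justify this calibration. They do not tell whether something is lost by discarding the rest of the pattern, which is very far from Gaussian.

For Gaussian time series, the exact minimax risk is known [11], and so is the equivalence with a white noise model [15]. For point processes, Mastrilli [24] proved the lower bound $|W|^{-\beta/(2\beta+d)}$ for a structure factor of Hölder regularity $\beta$ and a window $W\subset\mathbb R^d$. He matched it for $\beta\le2$ with a multitaper estimator. His lower bound compares a Poisson process with a Cox process, and holds up to an unspecified constant. It leaves open what can be achieved at a given process, for instance a repulsive one, and whether the periodogram is the right statistic there. We answer both questions.

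Specifically, we show that, near a mixing process and a frequency $k_0\neq0$, the problem behaves like the observation of
$$dY(k)=S(k)\,dk+(2\pi)^{d/2}|W|^{-1/2}S(k_0)\,d\mathbb B(k),$$
where $\mathbb B$ is a white noise. The noise level depends on the process only through $S(k_0)$. The central result is Theorem 4.1, which realizes Whittle's likelihood as the true likelihood of a family of stationary point processes. It leads to the exact local minimax risk at a frequency (Theorems 4.2 and 5.1). It also leads to Pinsker's formula [26] for the integrated risk, which one data-driven estimator attains for all Sobolev regularities $\beta>d/2$ (Theorems 4.3 and 6.1).

The main difficulty is that a general point process has no usable likelihood. One could reweight its law by the desired likelihood ratio, as in [25], but this would not give a stationary process with a controlled spectrum. Instead, we place the process in a weak, frozen Gaussian external field with spectral density $s$. Linear response theory [16] suggests that $S$ becomes $S+S^2s$. We prove this, and show that the field can be integrated out as if the pattern were Gaussian. For a Poisson process, the construction gives Cox processes close to those of [24].

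The pointwise results require $S(k_0)>0$. They cover the Ginibre process at every nonzero frequency, but not the origin of a hyperuniform process.

Sections 2 and 3 contain the notations and the mixing assumption. Section 4 states the lower bounds, and Sections 5 and 6 present the matching estimators. The lower bounds are proved in Section 7, and the upper bounds in Appendices A and B. Appendices C, D and E deal with quadratic statistics, the white noise model and the examples.

## 2. General notations

We write $\langle x\rangle=1+|x|$ and $\mathcal Fu(k)=\int u(x)e^{-ik\cdot x}dx$. The inverse transform of $u$ is $\check u$, and $\omega_d$ is the volume of the unit ball. The letter $K$ denotes constants that may change from line to line. Bounds involving an exponent $r$ hold for every $r$, with $K$ depending on $r$.

For $z\in\mathbb Z^d$, let $\Delta_z=z+[0,1)^d$ and $\bar u(z)=\sup_{\Delta_z}|u|$. We denote by $\|u\|_{(p)}$ the $\ell^p$ norm of $\bar u$. If $\mathcal Fu$ is supported in a fixed ball, then $u$ equals its convolution with a fixed Schwartz function. Hence
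$$\bar u(z)\le K\int\langle x-z\rangle^{-r}|u(x)|\,dx.\tag{2.1}$$

For $\beta>0$, write $\beta=l+\alpha$ with $l$ an integer and $0<\alpha\le1$. The Hölder seminorm and the squared Sobolev seminorm are
$$[f]_\beta=\max_{|i|=l}\sup_{x\ne y}\frac{|\partial^if(x)-\partial^if(y)|}{|x-y|^\alpha},\qquad N_\beta(f)=\int|x|^{2\beta}|\check f(x)|^2dx.$$
Similarly, $N_0(f)=(2\pi)^{-d}\|f\|_2^2$.

The window is $W=RW_0$, and limits are taken as $R\to\infty$. The set $W_0$ is compact, has positive volume, and satisfies $|\partial W_0+B(0,t)|=O(t)$ as $t\to0$. We put $W^+=W+B(0,\sqrt R)$.

## 3. Notations and definitions specific to point processes

### 3.1. Cumulants and structure factor

For a point process $\Phi$ with law $P$, let $\Phi(u)=\sum_{x\in\Phi}u(x)$ and $X=\Phi-\mathbb E\Phi$. The cumulant measures $C_m^P$ are defined by $C_m^P(u_1,\dots,u_m)=\operatorname{cum}(\Phi(u_1),\dots,\Phi(u_m))$. For a symmetric signed measure $\mu$ on $(\mathbb R^d)^m$, we set
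$$\|\mu\|=\sup_z|\mu|(\Delta_z\times\mathbb R^{d(m-1)}).$$
A stationary law is Brillinger mixing if all the norms $\|C_m^P\|$ are finite.

If $P$ is stationary, with intensity $\lambda>0$ and $\|C_2^P\|<\infty$, its *structure factor* $S_P$ is the Fourier transform of the reduced covariance measure. Thus
$$\operatorname{Var}\Phi(u)=(2\pi)^{-d}\int|\mathcal Fu|^2S_P.$$
We do not divide by $\lambda$, so this is the convention of [24] when $\lambda=1$. The periodogram is $I_W(k)=|W|^{-1}|\int_We^{-ik\cdot x}X(dx)|^2$. An estimator is any measurable function of $\Phi\cap W$.

**Definition 1.** A family $(\mathcal Q_R)$ of sets of stationary laws is *bounded* if $\limsup_R\sup_{Q\in\mathcal Q_R}\|C_m^Q\|<\infty$ for all $m$. It *shrinks to* $P$ if $\sup_{Q\in\mathcal Q_R}\|C_m^Q-C_m^P\|\to0$ for all $m$.

### 3.2. Point processes in an external field

For a bounded function $\psi$ with bounded support, let
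$$dP^\psi=e^{\Phi(\psi)}dP\big/\mathbb E_Pe^{\Phi(\psi)}.$$
For finite unions of cubes $A$ and $A'$, let $\operatorname{mix}^\psi(A,A')$ be the total variation distance, under $P^\psi$, between the law of $(\Phi\cap A,\Phi\cap A')$ and the product of its marginals.

**Definition 2.** A stationary law $P$ is *stably mixing* if there are $\delta,a>0$ such that $P^\psi$ is defined whenever $|\psi|\le\delta$ and, uniformly in $\psi,z,A,A'$,
$$\mathbb E_{P^\psi}\Phi(\Delta_z)^r\le K,\qquad\operatorname{mix}^\psi(A,A')\le K(|A|+|A'|)^a\operatorname{dist}(A,A')^{-r}.$$

Informally, a weak field does not trigger a phase transition. By Lemma 7.1, such a law is Brillinger mixing, and $S_P$ has bounded derivatives of all orders.

**Proposition 3.1.** *The following stationary processes are stably mixing.*

1. *Poisson cluster processes whose cluster size has an exponential moment and whose cluster diameter has all moments. Examples are the Poisson, Thomas and Matérn cluster processes.*
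2. *Determinantal processes with kernel operator $\mathsf H^2$, where $\mathsf H$ is Hermitian and $|\mathsf H(x,y)|\le K\langle x-y\rangle^{-r}$. Examples are the Ginibre and Gaussian kernels.*
3. *Gibbs processes with a nonnegative finite-range pair potential and small activity.*
4. *Finitely dependent processes with a bounded number of points per cube. Examples are the Matérn hard-core processes of types I and II.*

## 4. Local minimax lower bounds

Fix $k_0$ such that $S_0:=S_P(k_0)>0$, and a bandwidth $h\to0$ with $Rh\to\infty$. Let $\nu=1$ if $k_0\ne0$, and $\nu=2$ if $k_0=0$. **When $k_0=0$, all functions of the rescaled frequency $(k-k_0)/h$ are taken to be even.** Define
$$\tau^2=\frac{\nu(2\pi)^dS_0^2}{|W|h^d},\qquad F^\sharp(k)=\frac1\nu\Big[F\Big(\frac{k-k_0}h\Big)+F\Big(\frac{-k-k_0}h\Big)\Big],\tag{4.1}$$
$$Z_R(F)=\frac1\tau\int F(t)\,(I_W-\mathbb E_PI_W)(k_0+ht)\,dt.$$

**Theorem 4.1.** *Let $P$ be stably mixing. For every nonnegative $F\in C_c^\infty(\mathbb R^d)$, there are stationary laws $Q_{R,F}$ shrinking to $P$ such that, for every multi-index $i$,*
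$$\|\partial^i(S_{Q_{R,F}}-S_P-\tau F^\sharp)\|_\infty=o(\tau h^{-|i|}).\tag{4.2}$$
*The likelihood ratio of $\Phi\cap W$ satisfies*
$$\log\frac{dQ_{R,F}|_W}{dP|_W}=Z_R(F)-\frac12\|F\|_2^2+o_P(1).\tag{4.3}$$
*Under $P$, the finite-dimensional distributions of $Z_R$ converge to those of a standard white noise.*

The right-hand side of (4.3) is the quadratic expansion of Whittle's log-likelihood ratio between $S_P+\tau F^\sharp$ and $S_P$, with the periodogram centred at its mean. The periodogram is therefore locally asymptotically sufficient for this family. The laws $Q_{R,F}$ are locally absolutely continuous with respect to $P$, so they retain constraints such as a hard core.

Let $\mathcal K$ be the set of real Schwartz functions with compactly supported Fourier transform. In the *white noise model*, one observes $Y(\kappa)=\int\kappa f+\mathbb B(\kappa)$ for all $\kappa\in\mathcal K$. Let
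$$\mathfrak r=\inf_{\varphi}\sup_{[f]_\beta\le1}\mathbb E(\varphi(Y)-f(0))^2.$$
This constant depends only on $\beta$, $d$ and $\nu$. The usual rescaling [10] consists in choosing $h$ so that $\tau=Lh^\beta$. It gives the risk
$$\mathcal R_W:=\mathfrak r\tau^2=\mathfrak r\,L^{\frac{2d}{2\beta+d}}\Big(\frac{\nu(2\pi)^dS_0^2}{|W|}\Big)^{\frac{2\beta}{2\beta+d}}.$$

**Theorem 4.2.** *Let $P$ be stably mixing, $\beta>0$ and $L>[S_P]_\beta$. There is a family $(\mathcal Q_R)$ shrinking to $P$, whose members satisfy $[S_Q]_\beta\le L$, such that*
$$\liminf_R\ \mathcal R_W^{-1}\inf_{\widehat S}\sup_{Q\in\mathcal Q_R}\mathbb E_Q(\widehat S-S_Q(k_0))^2\ge1.\tag{4.4}$$

The mixing assumption can be removed by taking weaker neighbourhoods.

**Corollary 4.1.** *Let $P$ be any stationary law with $\|C_2^P\|<\infty$, $[S_P]_\beta<L$ and $S_0>0$, and let $\eta>0$. There is a bounded family for which the left-hand side of (4.4) is at least $1-\eta$. Its members satisfy $[S_Q]_\beta\le L$ and $\|C_2^Q-C_2^P\|\le\eta$, and are within total variation distance $\eta$ of $P$ on $B(0,1/\eta)$.*

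We turn to the integrated risk. Since $S$ does not vanish at infinity, it has to be weighted. Fix a nonzero bounded real function $g$ with compact support, and let $w=|\mathcal Fg|^2$. Then $wS$ is the intensity scattered by particles of shape $g$ placed at the points. For $L>N_\beta(wS_P)$, put $L_P=L-N_\beta(wS_P)$ and $v=N_0(wS_P)$, and define
$$\mathcal P_W=\frac{2\beta+d}d\,L_P^{\frac d{2\beta+d}}\Big(\frac{d\beta\omega_d}{(\beta+d)(2\beta+d)}\,\frac v{|W|}\Big)^{\frac{2\beta}{2\beta+d}}.$$

**Theorem 4.3.** *Let $P$ be stably mixing and $\beta>d/2$. There is a family $(\mathcal Q_R)$ shrinking to $P$, whose members satisfy $N_\beta(wS_Q)\le L$, such that*
$$\liminf_R\ \mathcal P_W^{-1}\inf_{\widehat J}\sup_{Q\in\mathcal Q_R}\mathbb E_QN_0(\widehat J-wS_Q)\ge1.$$

The range $\beta>d/2$ is the one in which the Sobolev constraint forces integrable correlations. For later use, define $T$ by the first identity below. The other two follow by integration.
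$$\begin{aligned}L_P&=\frac{vT^{2\beta+d}}{|W|}\int|x|^\beta(1-|x|^\beta)_+dx,\\ \mathcal P_W&=\frac{vT^d}{|W|}\int(1-|x|^\beta)_+dx=\frac{L_P}{T^{2\beta}}+\frac{vT^d}{|W|}\int(1-|x|^\beta)_+^2dx.\end{aligned}\tag{4.5}$$

## 5. Exact minimax estimator of the structure factor

Choose $h$ so that $\tau=Lh^\beta$. Let $\widehat\lambda=\Phi(W)/|W|$ and $\widehat X=\Phi-\widehat\lambda\,dx$. For $\kappa\in\mathcal K$, define
$$b_\kappa(x)=\int\kappa(t)\cos((k_0+ht)\cdot x)\,dt,\qquad Y_R(\kappa)=\frac1\tau\iint_{W^2}\frac{b_\kappa(x-y)}{|W\cap(W+x-y)|}\widehat X(dx)\widehat X(dy).$$
The function $b_\kappa$ is supported in a ball of radius $K/h=o(R)$. The denominator is the usual translation edge correction.

An estimator in the white noise model is called *simple* if it has the form
$$\varphi(Y)=Y(\kappa_0)+H(Y(\kappa_1),\dots,Y(\kappa_n)).$$
Here $H$ is bounded and Lipschitz. For every polynomial $p$ of degree at most $l$, we require $\int\kappa_0p=p(0)$, and $\int\kappa_ip=0$ for $i\ge1$.

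**Theorem 5.1.** *Let $\beta,L,S_0,\eta>0$. There is a simple $\varphi$ such that $\widehat S=\tau\varphi(Y_R)$ satisfies*
$$\limsup_R\ \mathcal R_W^{-1}\sup_{Q\in\mathcal Q_R}\mathbb E_Q(\widehat S-S_Q(k_0))^2\le1+\eta$$
*for every bounded family on which $[S_Q]_\beta\le L$ and $S_Q(k_0)\to S_0$ uniformly.*

Together with Theorem 4.2, this identifies $\mathcal R_W$ as the exact local minimax risk at every stably mixing process. We do not have a closed form for $\mathfrak r$. However, linear rules come within a factor $5/4$ of it [9], so a suitable kernel estimator is within $25\%$ of the optimum.

## 6. Data-driven procedure

The estimator of Section 5 depends on $\beta$, $L$ and $S_0$. For the integrated risk, no such knowledge is needed. We adapt the penalized blockwise Stein rule [8].

The field $\widehat\xi=g*\widehat X$ is observed on $W^-=\{u:u-\operatorname{supp}g\subset W\}$. For $|x|\le\sqrt R$, let $W_x=W^-\cap(W^--x)$ and
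$$\widehat\Gamma(x)=\frac1{|W_x|}\int_{W_x}\widehat\xi(u)\widehat\xi(u+x)\,du.$$
Write $\|\cdot\|_A$ for the norm of $L^2(A)$. The noise level is read off the largest lags:
$$\widehat v=|W|\,\|\widehat\Gamma\|_{A_\infty}^2/|A_\infty|,\qquad A_\infty=\{\sqrt R/2<|x|\le\sqrt R\}.$$
Let $\varepsilon=1/\log R$ and $r_j=(1+\varepsilon)^j\varepsilon^{-3}$. On each annulus $A=\{r_j<|x|\le r_{j+1}\}$ with $j\ge0$ and $r_{j+1}\le\sqrt R/2$, set
$$\widehat\theta=\Big(1-\frac{(1+\varepsilon)\widehat v|A|}{|W|\,\|\widehat\Gamma\|_A^2}\Big)_+\widehat\Gamma.$$
Set $\widehat\theta=\widehat\Gamma$ on $B(0,r_0)$ and $\widehat\theta=0$ elsewhere. The estimator is $\widehat J=\mathcal F\widehat\theta$.

**Theorem 6.1.** *Let $P$ be Brillinger mixing, $\beta>d/2$ and $L>N_\beta(wS_P)$. For every family shrinking to $P$ on which $N_\beta(wS_Q)\le L$,*
$$\limsup_R\ \mathcal P_W^{-1}\sup_{Q\in\mathcal Q_R}\mathbb E_QN_0(\widehat J-wS_Q)\le1.$$

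Thus $\widehat J$ is exactly locally minimax, simultaneously for all stably mixing $P$, all $\beta>d/2$ and all admissible $L$.

## 7. Proofs of the minimax lower bounds

Unless stated otherwise, $P$ is stably mixing and $S=S_P$. We write $C_m^\psi$ for the cumulant measures of $P^\psi$. The first lemma allows fields of unbounded support.

**Lemma 7.1.** *The map $\psi\mapsto P^\psi$ extends to all measurable $\psi$ with $|\psi|\le\delta/2$, and it commutes with translations. For all such $\psi$ and $\psi'$, with $u=\psi'-\psi$:*

1. $|C_m^\psi|(\Delta_{z_1}\times\dots\times\Delta_{z_m})\le K\langle\operatorname{diam}\{z_1,\dots,z_m\}\rangle^{-r}$;
2. $C_m^{\psi'}-C_m^\psi=\int_0^1C_{m+1}^{\psi+tu}(\cdot,u)\,dt$;
3. *on a finite union of cubes $A$, the total variation distance between $P^\psi$ and $P^{\psi'}$ is at most $K|A|^a\sum_z\bar u(z)\langle\operatorname{dist}(z,A)\rangle^{-r}$.*

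*Proof.* Assume first that the supports are bounded. For 1, split the $z_i$ into two groups whose distance is at least the diameter divided by $m$. The configurations on the two groups of cubes can be coupled with independent ones, with failure probability $\operatorname{mix}^\psi$. By the Cauchy–Schwarz inequality, this changes each moment measure by at most $K(\operatorname{mix}^\psi)^{1/2}$ in total variation. For independent configurations the cumulant measure vanishes, which proves 1.

Point 2 follows by differentiating in $t$. For 3, let $E$ be an event depending on $\Phi\cap A$. The derivative of $P^{\psi+tu}(E)$ is $\sum_z\operatorname{Cov}(\mathbf 1_E,\Phi(u\mathbf 1_{\Delta_z}))$. By the same coupling, each term is at most $K\bar u(z)\operatorname{mix}^{\psi+tu}(A,\Delta_z)^{1/2}$ in absolute value.

For general $\psi$, point 3 shows that $P^{\psi\mathbf 1_{B(x,n)}}$ converges in total variation on bounded sets as $n\to\infty$, and that the limit does not depend on $x$. The moment bounds and dominated convergence carry 1–3 to the limit. ∎

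Fix an odd smooth function $\chi$ with bounded derivatives, such that $|\chi|\le\delta/2$ and $\chi(t)=t$ for $|t|\le\delta/4$. Let $s\ge0$ be even, smooth and supported in a fixed ball. Let $G$ be the centred stationary Gaussian field with covariance $c=\check s$, and put $\sigma^2=c(0)$. By (2.1), $\mathbb E\bar G(z)^r\le K\sigma^r$. Our alternatives are the stationary laws
$$Q_s=\mathbb E\,P^{\chi(G)}.$$

**Lemma 7.2.** *Assume that $\|c\|_{(1)}\le1$. Then:*

1. $\|C_m^{Q_s}-C_m^P\|\le K\|c\|_{(1)}$ *for every $m$;*
2. $S_{Q_s}=S+S^2s+\mathcal FD$, *where the signed measure $D$ satisfies*
$$|D|(\Delta_z)\le K\sigma^2\langle z\rangle^{-r}+K\sigma\sum_y\langle z-y\rangle^{-r}\bar c(y);$$
3. *on $W$, the total variation distance between $Q_s$ and $\mathbb EP^{\chi(G\mathbf 1_{W^+})}$ tends to zero, uniformly in $s$.*

*Proof.* Point 3 follows from Lemma 7.1(3). Let $\psi=\chi(G)$. By the law of total cumulance [5], $C_m^{Q_s}$ is the sum, over the partitions $\{b_1,\dots,b_p\}$ of $\{1,\dots,m\}$, of
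$$\operatorname{cum}\big(C_{|b_1|}^\psi(dx_{b_1}),\dots,C_{|b_p|}^\psi(dx_{b_p})\big).\tag{7.1}$$

For $p=1$, apply Lemma 7.1(2) twice. The linear term has mean zero because $\chi$ is odd. Hence, on a product of cubes, $\mathbb EC_m^\psi-C_m^P$ has total variation at most $K\sigma^2\langle\operatorname{diam}\rangle^{-r}$.

For $p\ge2$, we use the tree formula of Brydges, Kennedy, Abdesselam and Rivasseau [1, 7]. If $G$ is a centred Gaussian vector with covariance $c$, and the $f_i$ are smooth with bounded derivatives, then
$$\operatorname{cum}(f_1(G),\dots,f_p(G))=\sum_{\mathcal T}\int_{[0,1]^{\mathcal T}}\mathbb E\Big[\prod_{ij\in\mathcal T}\langle\nabla_i,c\nabla_j\rangle\prod_if_i(G^i)\Big]dt.$$
The sum runs over the trees on $\{1,\dots,p\}$. The $G^i$ are jointly Gaussian copies of $G$, whose correlations depend on $(\mathcal T,t)$.

This formula applies to (7.1). Indeed, we may replace the field by step functions on finite grids, and pass to the limit with Lemma 7.1. The derivatives of $C_n^{\chi(G)}$ with respect to $G$ are finite sums of higher cumulant measures, multiplied by derivatives of $\chi$. They therefore obey the bound of Lemma 7.1(1) in all their variables. Summing over cubes, from the leaves of the tree to its root, bounds the norm of (7.1) by $K\|c\|_{(1)}^{p-1}$. Since $\sigma^2\le\|c\|_{(1)}$, this proves 1.

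For $m=p=2$, the formula reads
$$\int_0^1\mathbb E\iint C_2^{\chi(G^1)}(dx,du)\,\chi'(G^1(u))\,c(u-u')\,\chi'(G^2(u'))\,C_2^{\chi(G^2)}(dx',du')\,dt.$$
Replace $\chi'$ by $1$ and both covariance measures by $C_2^P$. The result has spectral density $S^2s$. By Lemma 7.1 and $\mathbb E\bar G(z)\le K\sigma$, the error is bounded by the second term in 2. The first term in 2 comes from $p=1$. ∎

The next proposition is the key step. We allow a background field and a moving frequency, since Theorem 4.3 needs both. Let $k_R\to k_0$, with $k_R=0$ if $k_0=0$. We use $k_R$ and $S(k_R)$ in place of $k_0$ and $S_0$ in the definitions of $\tau$, $F^\sharp$, $b_F$ and $Z_R$.

**Proposition 7.1.** *Let $\psi_R$ be supported in $W^+$, with $\|\psi_R\|_\infty\to0$, and put $P_R=P^{\psi_R}$. For $F\ge0$ in $C_c^\infty$, let $G$ have spectral density $s=\tau F^\sharp/S(k_R)^2$. Put $u=G\mathbf 1_{W^+}$ and $P_{R,F}=\mathbb EP^{\chi(\psi_R+u)}$. Then, with all centrings taken under $P_R$,*
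$$\log\frac{dP_{R,F}}{dP_R}=Z_R(F)-\frac12\|F\|_2^2+o_{P_R}(1),$$
*and $Z_R$ converges to a standard white noise.*

*Proof.* Write $C_m$ for the cumulants of $P_R$. A direct computation gives $c=2b_F/(\tau|W|)$. Hence
$$\sigma^2\le K\tau h^d,\qquad\|c\|_{(1)}\le K\tau,\qquad|W|\sigma^2\le K/\tau,\qquad|W|\sigma^4\le Kh^d.\tag{7.2}$$

*Step 1: a Gaussian integral.* Let $(e_j)$ be an orthonormal basis of real $L^2(\mathbb R^d)$, and let $u_j=\mathbf 1_{W^+}\mathcal F^{-1}(\sqrt s\,\mathcal Fe_j)$. We may write $u=\sum\gamma_ju_j$ with independent standard Gaussian variables $\gamma_j$. By (2.1) and the Cauchy–Schwarz inequality, every $t\in\ell^2$ satisfies
$$\Big\|\sum t_ju_j\Big\|_{(2)}^2\le K\tau|t|^2,\qquad\Big\|\sum t_ju_j\Big\|_\infty\le\sigma|t|.\tag{7.3}$$
Let $y=(X(u_j))_j$, and let $V=(C_2(u_i,u_j))_{i,j}$ be its covariance operator. Then $\|V\|\le K\tau$ and $\mathbb E|y|^2=\operatorname{tr}V\le K|W|\sigma^2\le K/\tau$. Consider
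$$\mathcal L^*:=\mathbb E_u\,e^{X(u)-\frac12C_2(u,u)}=\det(1+V)^{-1/2}\exp\Big(\frac12\langle y,(1+V)^{-1}y\rangle\Big).$$

We have $|y|^2=\iint_{W^+\times W^+}c(x-x')X(dx)X(dx')$. Lemma C.2 therefore gives the convergence of $Z_R$, and
$$\tfrac12(|y|^2-\operatorname{tr}V)=Z_R(F)+o(1)\quad\text{in }L^2(P_R).$$
Since $\operatorname{Var}|y|^2=2\operatorname{tr}V^2+O(|W|\sigma^4)$, it also gives $\operatorname{tr}V^2\to2\|F\|_2^2$.

The variable $\langle y,Vy\rangle$ has mean $\operatorname{tr}V^2$. It is a quadratic statistic whose kernel is bounded by $\|V\|\sigma^2$. Its variance is thus at most $2\operatorname{tr}V^4+K|W|\sigma^4$, which tends to zero. Expanding in $V$, we obtain
$$\log\mathcal L^*=\tfrac12(|y|^2-\operatorname{tr}V)+\tfrac14\operatorname{tr}V^2-\tfrac12\langle y,Vy\rangle+o_{P_R}(1)=Z_R(F)-\tfrac12\|F\|_2^2+o_{P_R}(1).$$

*Step 2: the higher cumulants are negligible for a typical field.* For small $\epsilon>0$, let
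$$\mathcal G=\{\|u\|_{(4)}\le\epsilon,\ |C_3(u,u,u)|\le\epsilon\}.$$
We have $\mathbb E\|u\|_{(4)}^4\le K|W|\sigma^4$. In Wick's formula for $\mathbb EC_3(u,u,u)^2$, every pairing links the two factors. Lemma C.1 therefore bounds this expectation by $K|W|\sigma^4\|c\|_{(1)}$. By (7.2), $\mathbb P(\mathcal G)\to1$.

Let $\Lambda(u)=\log\mathbb E_{P_R}e^{X(u)}$. On $\mathcal G$, we have $\chi(\psi_R+u)=\psi_R+u$ for large $R$. Taylor's formula, Lemma 7.1(1) and Hölder's inequality give
$$\Lambda(u)=\tfrac12C_2(u,u)+\tfrac16C_3(u,u,u)+O(\|u\|_{(4)}^4)=\tfrac12C_2(u,u)+O(\epsilon).$$
The true likelihood ratio $\mathcal L$ dominates $\mathcal L_\epsilon=\mathbb E_u[\mathbf 1_{\mathcal G}e^{X(u)-\Lambda(u)}]$, and $\mathbb E_{P_R}(\mathcal L-\mathcal L_\epsilon)=\mathbb P(\mathcal G^c)\to0$. Moreover,
$$\mathcal L_\epsilon=e^{O(\epsilon)}\,\mathcal L^*\,\Pi(\mathcal G),$$
where, under $\Pi$, the sequence $\gamma$ is Gaussian with mean $(1+V)^{-1}y$ and covariance $(1+V)^{-1}$. It remains to show that $\Pi(\mathcal G)\to1$ in probability.

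*Step 3: the field remains typical under $\Pi$.* Under $\Pi$, write $u=m+\tilde u$, where $m$ is the mean. By (7.2) and (7.3), $\|m\|_{(2)}=O_{P_R}(1)$ and $\|m\|_\infty=O_{P_R}(h^{d/2})$. Thus $\|m\|_{(4)}\to0$ in probability.

The density of $\mathcal N(0,(1+V)^{-1})$ with respect to the standard Gaussian law has second moment
$$\det(1+V)\det(1+2V)^{-1/2}\le e^{\operatorname{tr}V^2/2}\le K.$$
Step 2 therefore shows that $\|\tilde u\|_{(4)}$ and $C_3(\tilde u,\tilde u,\tilde u)$ tend to zero in probability. Every other term of $C_3(u,u,u)$ contains $m$. By Hölder's inequality, it is at most
$$K\|m\|_{(2)}\big(\|m\|_{(4)}+\|\tilde u\|_{(4)}\big)^2,$$
which also tends to zero in probability. Since $\epsilon$ is arbitrary, $\log\mathcal L=\log\mathcal L^*+o_{P_R}(1)$. ∎

**Proof of Theorem 4.1.** Take $Q_{R,F}=Q_s$ with $s=\tau F^\sharp/S_0^2$. It shrinks to $P$ by Lemma 7.2(1) and (7.2). Lemma 7.2(2) gives
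$$\|\partial^i\mathcal FD\|_\infty\le K\big(\sigma^2+\sigma\tau h^{-|i|}\big).$$
Since $S$ is smooth, we also have $\|\partial^i(S^2s-\tau F^\sharp)\|_\infty\le K\tau h^{1-|i|}$. This proves (4.2).

Apply Proposition 7.1 with $\psi_R=0$. The ratio $\mathcal L$ and its limit in law both have mean one, so $\mathcal L$ is uniformly integrable. Hence $\mathcal L-\min(e^{Z_R(F)-\|F\|_2^2/2},M)$ tends to zero in $L^1$ as $R\to\infty$ and then $M\to\infty$. Since $Z_R(F)$ depends only on $\Phi\cap W$, the same holds for $\mathbb E[\mathcal L\mid\Phi\cap W]$. Lemma 7.2(3) now yields (4.3). ∎

For finitely many functions $F$, these expansions mean that the experiments converge to the white noise model. Bayes and minimax risks for bounded losses then converge as well [21]. This covers the squared loss, since estimators can be clipped to the range of the parameter.

**Proof of Theorem 4.2.** Let $\tau=Lh^\beta$. If $\beta$ is an integer, let $p$ be the term of degree $\beta$ in the Taylor expansion of $S/L$ at $k_0$. Otherwise, let $p=0$. In both cases $[p]_\beta<1$. Take the finite set of functions $F$ given by Lemma D.1(2).

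By (4.2), $S_{Q_{R,F}}(k_0)=S_0+\tau F(0)+o(\tau)$. The minimax risk over the laws $Q_{R,F}$ is therefore at least $(\mathfrak r-\eta-o(1))\tau^2$.

We check the Hölder constraint. By (4.2) and interpolation, it suffices to show that $\limsup[S+\tau F^\sharp]_\beta<L$. Consider two frequencies $k$ and $k'$.

- If neither lies in the support of $F^\sharp$, the Hölder quotient is at most $[S]_\beta$.
- If $|k-k'|>\sqrt h$, it is at most $[S]_\beta+Kh^{\alpha/2}$.
- Otherwise, up to a reflection, both lie in $B(k_0,2\sqrt h)$. On this ball, $S+\tau F^\sharp$ differs from $\tau(p+F)((\cdot-k_0)/h)$ by a function of seminorm $o(1)$. The quotient is at most $L[p+F]_\beta+o(1)$.

Letting $\eta\to0$ slowly with $R$ completes the proof. ∎

**Proof of Corollary 4.1.** By Lemma 7.1(3), the laws used above also converge to their base law in total variation on bounded sets. It is therefore enough to approximate $P$, in the sense of the statement, by stably mixing laws with $[S]_\beta<L$.

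Take a Poisson process of intensity $n^{-d}$. Intersect each of its Voronoi cells with the ball of radius $n^2$ around the nucleus, and fill the resulting sets with independent copies of $\Phi$. This process is stationary and finitely dependent. It converges to $P$ in total variation on bounded sets as $n\to\infty$.

If $C$ is the reduced covariance measure of $P$, that of the new process is $p_n(x)C(dx)+e_n(x)dx$. Here $p_n(x)\to1$ is the probability that $0$ and $x$ lie in the same set. The uncovered region gives $|e_n|\le\lambda^2e^{-\omega_dn^d}\mathbf 1_{B(0,2n^2)}$. The function $p_n$ is continuous and positive definite, with $p_n(0)\le1$. Multiplication by $p_n$ thus convolves $S_P$ with a sub-probability measure, and does not increase $[S_P]_\beta$. The contribution of $e_n$ tends to zero.

Finally, delete every point having more than $M$ neighbours within distance $\sqrt d$. As $M\to\infty$, the covariance measures converge in total variation, and their supports stay in a fixed ball. The truncated process is stably mixing by Proposition 3.1(4). ∎

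**Proof of Theorem 4.3.** We localize Pinsker's prior on small blocks of frequencies, in the spirit of [14]. Let $h=1/T$, so that $\mathcal P_W\asymp h^{2\beta}$, and fix $\eta>0$.

*Step 1: the prior.* Take $\rho\in C_c^\infty((-\eta/2,1+\eta/2)^d)$ with $\sum_z\rho^2(\cdot-z)=1$. Let $(\phi_m)_{m\in\mathbb Z^d}$ be the real trigonometric basis of $[0,1]^d$. For a large number $M$, the functions $e_m=M^{-d/2}(\rho\phi_m)(\cdot/M)$ are orthonormal. Put $x_m=2\pi m/M$. The ratio $(2\pi)^dN_\beta(e_m)/|x_m|^{2\beta}$ does not depend on $M$, and it tends to one as $|m|\to\infty$.

Let $F=\sum_{0<|x_m|<1}a_me_m$. The $a_m$ are independent, symmetric and finitely valued, with variances $|x_m|^{-\beta}-1$. We choose them so close to Gaussian that the Bayes risk for $(a_m)$ in the white noise model is at least $(1-\eta)\sum_m(1-|x_m|^\beta)$.

Let $E$ be a finite union of closed cubes, contained in an open half-space bounded by a hyperplane through the origin. We choose it so that $wS>0$ on $E$ and $2(2\pi)^{-d}\int_E(wS)^2\ge(1-\eta)v$. Fill $E$, up to a vanishing volume, with disjoint cubes $k_j+Mh(-\eta/2,1+\eta/2)^d$. Let the $F_j$ be independent copies of $F$, with coefficients $a_{jm}$. Define $\tau_j\asymp h^\beta$ and $F_j^\sharp$ by (4.1) at the frequency $k_j$. Set
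$$s=K_0h^\beta b+\sum_j\frac{\tau_jF_j^\sharp}{S(k_j)^2},\qquad f=\sum_jw(k_j)\tau_jF_j^\sharp.$$
Here $b\in C_c^\infty$ is even, nonnegative and equal to one on $E$. The constant $K_0$ is large, so that $s\ge0$.

*Step 2: admissibility.* The blocks are disjoint, so $N_n(s)\le Kh^{2\beta-2n}$ for integers $n$. Hölder's inequality extends this to all real $n\ge0$. By (2.1) and the Cauchy–Schwarz inequality with weight $\langle hz\rangle^d$,
$$\|c\|_{(1)}\le Kh^{\beta-d/2}\to0.$$
Thus $Q_s$ shrinks to $P$, uniformly in the coefficients. We also have $\sigma^2\le Kh^\beta$.

Write $wS_{Q_s}=wS+f+e$. By Lemma 7.2(2), $e$ is the sum of three terms. The first is $h^\beta$ times a fixed function in $C_c^\infty$. The second is $w\mathcal FD$. The third comes from freezing $wS^2$ on each block, and its seminorms $N_n$ are at most $Kh^{2+2\beta-2n}$. Since $\check w$ is bounded with compact support, the bound on $D$ and (2.1) give
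$$N_\beta(e)\to0,\qquad\int_{|x|>h^{-1/2}}|\check e|^2=o(h^{2\beta}).\tag{7.4}$$
In $N_\beta(wS+f)$, the cross term is at most $2N_{2\beta}(wS)^{1/2}N_0(f)^{1/2}\to0$. Therefore
$$N_\beta(wS_{Q_s})=N_\beta(wS)+N_\beta(f)+o(1).$$

By independence and the Riemann–Lebesgue lemma,
$$\mathbb EN_\beta(f)\sim\frac{2T^{2\beta}}{|W|}\sum_j(wS)^2(k_j)\;(2\pi)^d\,\mathbb EN_\beta(F).$$
Riemann sums in $j$ and $m$, together with (4.5), show that the limit is at most $(1+\eta)^{-d}L_P+o_M(1)$. This is smaller than $L_P$ for large $M$.

Moreover, $N_\beta(f)$ is a quadratic form in $O(h^{-d})$ independent, bounded, centred variables. The same interpolation as above shows that its operator norm is $O(h^d)$. Its variance is therefore $O(h^d)$. Consequently, the event $\Omega=\{N_\beta(wS_{Q_s})\le L\}$ has probability tending to one. We let $\mathcal Q_R$ be the set of the corresponding laws $Q_s$.

*Step 3: the risk of one block.* Choose $F_0\in C_c^\infty(M(-\eta/2,1+\eta/2)^d)$ such that $F_0+F\ge0$ always. Fix $j$. If $K_0$ is large enough, we can write $G=G'+G''$ with independent terms, where $G''$ has spectral density $\tau_j(F_0+F_j)^\sharp/S(k_j)^2$. The law of $G'$ does not depend on $F_j$.

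Reveal to the statistician the other blocks and the field $\psi_R=G'\mathbf 1_{W^+}$. Since $\mathbb E\bar G'(z)^r\le Kh^{r\beta/2}$, we have $\|\psi_R\|_\infty\le h^{\beta/4}$ with probability tending to one. Lemma 7.2(3) and Proposition 7.1 show that the Bayes risk for $(a_{jm})_m$ is at least
$$(1-\eta)\sum_m(1-|x_m|^\beta)-o(1).\tag{7.5}$$
The error is uniform in $j$ and $\psi_R$, because the proposition holds along arbitrary sequences.

*Step 4: conclusion.* Given an estimator $\widehat J$, let $\tilde f$ be obtained from $\widehat J-wS$ by setting its inverse transform to zero on $B(0,h^{-1/2})$. Independence gives $\mathbb E|\check f(x)|^2\le Kh^{2\beta+d}$. With (7.4), we deduce that
$$\mathbb E[\mathbf 1_\Omega N_0(\tilde f-f)]^{1/2}\le\sup_{Q\in\mathcal Q_R}\mathbb E_Q[N_0(\widehat J-wS_Q)]^{1/2}+o(h^\beta).$$
Let $\tilde a_{jm}$ be the coefficients of $\tilde f$, clipped to the range of the $a_{jm}$. By Bessel's inequality,
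$$N_0(\tilde f-f)\ge\frac2{|W|}\sum_j(wS)^2(k_j)\sum_m(\tilde a_{jm}-a_{jm})^2.$$
The right-hand side is always $O(h^{2\beta})$, so dropping $\mathbf 1_\Omega$ changes its expectation by $o(h^{2\beta})$. By (7.5) and (4.5), this expectation is at least
$$\big((1-\eta)^2(1+\eta)^{-d}-o_M(1)-o(1)\big)\mathcal P_W.$$
A diagonal choice of $\eta\to0$ and $M\to\infty$ ends the proof. ∎

## Appendix A. Proofs related to Section 5

**Proof of Theorem 5.1.** By Lemma D.1(1), there is a simple $\varphi$ whose maximal risk is at most $(1+\eta)\mathfrak r$. Consider any sequence $Q_R\in\mathcal Q_R$, and put $f_R=S_{Q_R}(k_0+h\,\cdot)/\tau$. Then $[f_R]_\beta\le1$. The functions $S_{Q_R}$ are uniformly bounded and have bounded seminorms, so they are equicontinuous.

We first replace $\widehat X$ by $X$. The kernel of $Y_R(\kappa)$, integrated in one variable, is a function $u$ supported in $W$ with $|u|\le K\tau$. The replacement changes $Y_R(\kappa)$ by
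$$2(\widehat\lambda-\lambda)X(u)-(\widehat\lambda-\lambda)^2\int u.$$
By the cumulant bounds, $\widehat\lambda-\lambda=O(|W|^{-1/2})$ and $X(u)=O(\tau|W|^{1/2})$ in $L^4$. The change is therefore $O(\tau)$ in $L^2$.

After this replacement, the edge correction makes the mean of $Y_R(\kappa)$ exactly $\int\kappa f_R$. By Lemma C.2, the centred variables converge to a white noise, with all moments. The numbers $\int\kappa_0f_R-f_R(0)$ and $\int\kappa_if_R$, $i\ge1$, are bounded by Taylor's formula. Arguing along subsequences on which they converge, we see that $\mathbb E(\varphi(Y_R)-f_R(0))^2$ differs by $o(1)$ from the white noise risk of $\varphi$ at $f_R$. ∎

## Appendix B. Proofs related to Section 6

**Proof of Theorem 6.1.** All bounds are uniform in $Q\in\mathcal Q_R$. Let $\theta$ be the covariance function of $\xi=g*X$, so that $\mathcal F\theta=wS_Q$ and the loss is $\|\widehat\theta-\theta\|_2^2$. Put $v_Q=\|\theta\|_2^2$, which tends to $v$, and $\zeta=\widehat\Gamma-\theta$. For one of the annuli $A$, or for $A=A_\infty$, put
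$$t=\|\theta\|_A^2,\qquad n=v_Q|A|/|W|,\qquad\widehat n=\widehat v|A|/|W|.$$

*Step 1: moments of the noise.* We claim that
$$\mathbb E\|\zeta\|_A^2=n(1+o(\varepsilon)),\qquad\operatorname{Var}\|\zeta\|_A^2\le\frac{Kn^2}{|A|},\qquad\mathbb E\langle\theta,\zeta\rangle_A^2\le\frac{Ktn}{|A|}.\tag{B.1}$$
As in Appendix A, replacing $\widehat\lambda$ by $\lambda$ changes $\zeta(x)$ by $O(|W|^{-1})$ in $L^4$, which does not affect (B.1). After this replacement, $\zeta$ is centred. The covariance of $\zeta(x)$ and $\zeta(x')$ is the average, over $(u,u')\in W_x\times W_{x'}$, of
$$\theta(u-u')\theta(u-u'+x-x')+\theta(u-u'-x')\theta(u-u'+x)+c_4(u,u+x,u',u'+x').$$
Here $c_4$ is the fourth cumulant function of $\xi$. When one variable is fixed, its suprema over products of cubes are summable. It follows that
$$\int_{|x'|\le\sqrt R}|\operatorname{Cov}(\zeta(x),\zeta(x'))|\,dx'\le K/|W|.$$
Schur's test then gives the third bound in (B.1).

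By (C.1), the joint cumulants of order $p$ of $\zeta$ are $O(|W|^{1-p})$. Hence $\operatorname{Var}\|\zeta\|_A^2\le K|A||W|^{-2}+K|A|^2|W|^{-3}$, which gives the second bound.

For the first bound, take $x=x'$. Since $\int|u|\theta(u)^2du\le K$, the first of the three terms averages to $v_Q|W|^{-1}(1+O(R^{-1/2}))$. The other two contribute $O(|W|^{-1})$ after integration in $x$. As $|A|\ge\varepsilon^{-2}/K$, the claim follows.

On $A_\infty$, the Sobolev constraint gives $t/n=O(R^{d/2-\beta})=o(\varepsilon)$. Hence $\mathbb E\widehat v=v_Q(1+o(\varepsilon))$ and $\operatorname{Var}\widehat v\le K/|A_\infty|$.

*Step 2: an oracle inequality.* Call an annulus good if
$$\big|\|\zeta\|_A^2-n\big|\le\varepsilon n/8,\qquad|\langle\theta,\zeta\rangle_A|\le\varepsilon\sqrt{tn}/8,\qquad|\widehat n-n|\le\varepsilon n/8.$$
By Chebyshev's inequality, it is bad with probability at most $K/(\varepsilon^2|A|)$.

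On a good annulus, $\|\widehat\Gamma\|_A^2$ is within a factor $1\pm\varepsilon/4$ of $t+n$. The shrinkage factor $q$ thus satisfies $q\le t/(t+n)$ and $1-q\le(1+K\varepsilon)n/(t+n)$. Therefore
$$\|\widehat\theta-\theta\|_A^2\le(1+K\varepsilon)\big((1-q)^2t+q^2n\big)\le(1+K\varepsilon)\frac{tn}{t+n}.$$

On any annulus, the loss is at most $2\|\zeta\|_A^2+2(1+\varepsilon)\widehat n$. For a nonnegative variable $U$ and an event $E$, we have $\mathbb E[U\mathbf 1_E]\le\mathbb P(E)\mathbb EU+(\mathbb P(E)\operatorname{Var}U)^{1/2}$. By Step 1, the bad event therefore contributes at most $K/(\varepsilon^2|W|)$.

There are $O(\log^2R)$ annuli. The central ball contributes $O(r_0^d/|W|)$, and the discarded lags contribute $O(R^{-\beta})$. Thus
$$\mathbb E\|\widehat\theta-\theta\|_2^2\le(1+K\varepsilon)\sum_A\frac{tn}{t+n}+K\frac{(\log R)^{3d+4}}{|W|}+KR^{-\beta}.$$
The last two terms are $o(\mathcal P_W)$, because $\beta>d/2$.

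*Step 3: conclusion.* For every $q$, we have $tn/(t+n)\le(1-q)^2t+q^2n$. Take $q=(1-(r_j/T)^\beta)_+$ on the annulus with inner radius $r_j$. The sum is then at most
$$T^{-2\beta}\int_{|x|>r_0}|x|^{2\beta}\theta^2+(1+o(1))\frac{vT^d}{|W|}\int(1-|x|^\beta)_+^2dx.$$
We have $r_0\to\infty$, and $\theta$ converges uniformly to its counterpart under $P$. The first integral is therefore at most $L_P+o(1)$, and we conclude by (4.5). ∎

## Appendix C. Technical results concerning quadratic statistics

**Lemma C.1.** *Consider $q$ symmetric signed measures with bounded norms $\|\cdot\|$. Pair their variables by $p$ kernels supported in $W^+\times W^+$. Suppose that each kernel is dominated by a function of $x-y$ whose supremum is at most $a_\infty$ and whose norm $\|\cdot\|_{(1)}$ is at most $a_1$. If the resulting graph on the $q$ measures is connected, the integral is at most $K|W|a_1^{q-1}a_\infty^{p-q+1}$ in absolute value.*

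*Proof.* Choose a spanning tree and bound the other kernels by $a_\infty$. Sum over cubes, starting from the leaves. Each edge of the tree contributes $Ka_1$. The root contributes $K$ times the number of cubes meeting $W^+$. ∎

The formula of Leonov and Shiryaev [22] expresses a joint cumulant of $p$ statistics $\iint A\,dX\,dX$ as a finite sum of such connected integrals of cumulant measures. Since $X$ is centred, $q\le p$. If the cumulant norms are bounded and $a_\infty\le a_1$, this joint cumulant is therefore at most
$$K|W|a_\infty a_1^{p-1}.\tag{C.1}$$

For the next lemma, let $k_R\to k_0$ as in Section 7, and let $\tau$ satisfy (4.1) up to a factor $1+o(1)$. For a Schwartz function $F$, the variable $Z_R(F)$ is the centred quadratic statistic with kernel
$$A(x,y)=(\tau|W|)^{-1}\mathbf 1_W(x)\mathbf 1_W(y)\,b_F(x-y).$$

**Lemma C.2.** *Consider either a bounded sequence of stationary laws, with equicontinuous structure factors tending to $S_0$ at $k_0$, or the laws $P_R$ of Proposition 7.1. Then $Z_R$ converges to a standard white noise, in finite-dimensional distributions and with all moments. Replacing the indicators of $W$ by those of $W^+$ changes $Z_R(F)$ by $o(1)$ in $L^2$. If $F\in\mathcal K$, so does inserting the edge correction of Section 5.*

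*Proof.* Here $a_\infty\le K\tau h^d$ and $a_1\le K\tau$. By (C.1), the cumulants of order $p\ge3$ are $O(\tau^{p-2})$. The contribution of $C_4$ to the variance is $O(h^d)$. By Lemmas 7.1 and C.1, replacing $C_2^{P_R}$ by $C_2^P$ changes the variance by $O(\|\psi_R\|_\infty)$. In both cases, writing $S$ for the relevant structure factor,
$$\operatorname{Var}Z_R(F)=\frac2{(2\pi)^{2d}}\iint|\mathcal FA(k,k')|^2S(k)S(k')\,dk\,dk'+o(1).$$
The two modifications change $A$ by $o(1)$ in $L^2(\mathbb R^{2d})$. Applying this formula to the difference of the kernels proves the last two assertions.

Write $A=\operatorname{Re}(e^{ik_R\cdot(x-y)}A_0)$, where
$$A_0(x,y)=(2\pi)^d(\tau|W|)^{-1}\mathbf 1_W(x)\mathbf 1_W(y)\check F(h(x-y)).$$
Then $\|A_0\|_2^2\to\|F\|_2^2/(\nu S_0^2)$. Every fixed translation changes $A_0$ by $o(1)$ in $L^2$, so $|\mathcal FA_0|^2$ concentrates at the origin. Thus $|\mathcal FA|^2$ concentrates at $\pm(k_0,-k_0)$, and $\|A\|_2^2=\frac\nu2\|A_0\|_2^2+o(1)$. The variance therefore tends to $\|F\|_2^2$. Linearity in $F$ gives the joint convergence. ∎

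## Appendix D. Results concerning the white noise model

**Lemma D.1.** *Let $\eta>0$.*

1. *There is a simple estimator whose risk is at most $\mathfrak r+\eta$ whenever $[f]_\beta\le1$.*
2. *Let $p$ be a polynomial with $[p]_\beta<1$. There is a finite set of nonnegative functions $F\in C_c^\infty$, with $[p+F]_\beta<1$, on which the minimax risk for $F(0)$ is at least $\mathfrak r-\eta$.*

*Proof.* Let $\mathfrak r_1\ge\mathfrak r$ be the infimum of the maximal risks of simple estimators. We prove 2 with $\mathfrak r_1$ in place of $\mathfrak r$. Since adding $p$ does not change a minimax risk, this gives $\mathfrak r\ge\mathfrak r_1$, and hence 1.

*Step 1: a least favourable prior.* Choose $\kappa^i\in\mathcal K$, for $|i|\le l$, dual to the monomials $x^i$. Let $\Theta_0$ be the set of $f$ with $[f]_\beta\le1$ whose derivatives up to order $l$ vanish at $0$. It is compact for locally uniform convergence.

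The simple estimators with $\kappa_0=\kappa^0$ form a convex set. Their risks are continuous on $\Theta_0$, convex in the estimator, and unchanged when a polynomial of degree at most $l$ is added to $f$. The minimax theorem [12] therefore provides a prior on $\Theta_0$ such that
$$\mathbb E\operatorname{Var}\big(f(0)-Y(\kappa^0)\mid\mathcal I\big)\ge\mathfrak r_1.$$
Here $\mathcal I$ is generated by the variables $Y(\kappa)$ with $\kappa$ orthogonal to the polynomials of degree at most $l$.

Let $\mathbb B'$ be an independent white noise and let $t>0$. Define
$$q(x)=\sum_i(Y+t\mathbb B')(\kappa^i)\,x^i,\qquad f'=f-q,\qquad Y'=Y-\mathbb B'/t-q.$$
The noises $\mathbb B+t\mathbb B'$ and $\mathbb B-\mathbb B'/t$ are independent. Hence $Y'$ is an observation of $f'$ in an independent white noise of variance $1+t^{-2}$.

Moreover, $Y'$ is measurable with respect to $\mathcal I$ and $\mathbb B'$, and $f'(0)=f(0)-Y(\kappa^0)-t\mathbb B'(\kappa^0)$. The Bayes risk for $f'(0)$ given $Y'$ is thus at least $\mathfrak r_1$.

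Divide $f'$ and $Y'$ by $(1+t^{-2})^{1/2}$, with $t$ large. The Taylor coefficients of $f'$ at $0$ have Gaussian tails. Conditioning them to be bounded by a large $M$ therefore costs an arbitrarily small amount of Bayes risk. We obtain a prior, for unit noise, whose Bayes risk is at least $\mathfrak r_1-\eta/2$. Under this prior, $[f]_\beta$ is at most a constant smaller than one, and the Taylor coefficients at $0$ are bounded by $M$.

*Step 2: localization.* Let $\zeta(x)=\zeta_0(\epsilon\log(1+|x|^2))$, where $\zeta_0\in C_c^\infty(\mathbb R)$, $0\le\zeta_0\le1$ and $\zeta_0(0)=1$. Put $u=f-p$. We have $|\partial^j\zeta|\le K\epsilon\langle x\rangle^{-|j|}$ for $j\ne0$, and $|\partial^ju|\le K\langle x\rangle^{\beta-|j|}$ for $|j|\le l$. For $|i|=l$, Leibniz's rule gives
$$\partial^i(p+\zeta u)=(1-\zeta)\partial^ip+\zeta\partial^if+\varrho,\qquad|\nabla\varrho|\le K\epsilon\langle x\rangle^{\alpha-1}.$$
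Thus $\varrho$ is $\alpha$-Hölder with constant $K\epsilon$. For $|x|\le|y|$, we also have
$$|\zeta(y)-\zeta(x)|\,|\partial^iu(x)|\le K\epsilon\langle x\rangle^\alpha\log\Big(1+\frac{|x-y|}{\langle x\rangle}\Big)\le K\epsilon|x-y|^\alpha.$$
Consequently, $[p+\zeta u]_\beta\le\max([p]_\beta,[f]_\beta)+K\epsilon$, which is smaller than one for small $\epsilon$.

If $\mathbb B''$ is a further independent white noise, then $\zeta(Y-p)+\sqrt{1-\zeta^2}\,\mathbb B''$ is an observation of $F=\zeta u$ in unit noise. Since $F(0)=f(0)-p(0)$, the Bayes risk for $F(0)$ is no smaller than that for $f(0)$.

*Step 3: discretization.* By compactness and mollification, we can replace $f$ by one of finitely many smooth functions that is uniformly close to it on the support of $\zeta$. These functions satisfy the same bounds, with $M+1$ in place of $M$. The Bayes risk for $F(0)$ changes by an arbitrarily small amount.

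Finally, add to every $F$ the same widely dilated bump function. It can be chosen high enough to make all of them nonnegative, and with an arbitrarily small seminorm. ∎

## Appendix E. Results concerning the examples

**Proof of Proposition 3.1.**

*1. Cluster processes.* Under $P^\psi$, the clusters still form a Poisson process. The intensity of a cluster of size $n$ is multiplied by at most $e^{\delta n}$. For small $\delta$, this gives the moment bounds. The coefficient $\operatorname{mix}^\psi(A,A')$ is at most a constant times the mean number of clusters meeting both sets. This number is at most
$$K|A|\,\mathbb E\big[ne^{\delta n}\mathbf 1\{\operatorname{diam}\ge\operatorname{dist}(A,A')\}\big],$$
and the Cauchy–Schwarz inequality concludes.

*2. Determinantal processes.* Mixing without a field was studied in [27]. Let $\mathsf K=\mathsf H^2$. The Fredholm formula for the Laplace functional shows that $P^\psi$ is determinantal, with Hermitian kernel
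$$\mathsf K^\psi=e^{\psi/2}\sum_{n\ge0}\mathsf K\big((1-e^\psi)\mathsf K\big)^ne^{\psi/2}.$$
The block $\mathbf 1_{\Delta_z}\mathsf K\mathbf 1_{\Delta_{z'}}$ is a sum of products of two Hilbert–Schmidt blocks of $\mathsf H$. Its trace norm is therefore at most $K\langle z-z'\rangle^{-r}$. For the $n$-th term of the series, this bound is multiplied by $(n+1)^{r+1}(K'\delta)^n$, where $K'$ does not depend on $r$. For small $\delta$, the blocks of $\mathsf K^\psi$ thus obey the same bound. This gives the moment bounds, since counts are sums of independent Bernoulli variables.

Two determinantal processes whose kernels are ordered trace-class positive contractions can be coupled monotonically [13, 23]. Their total variation distance is then at most the difference of the traces.

Let $\mathsf K_1$ be the restriction of $\mathsf K^\psi$ to $A\cup A'$, let $\mathsf K_2$ be its block-diagonal part, and put $\vartheta=\operatorname{tr}|\mathsf K_1-\mathsf K_2|$. For $i=1,2$, the operator $\mathsf K_i/(1+\vartheta)$ is dominated both by $\mathsf K_i$ and by the contraction $(\mathsf K_1+|\mathsf K_1-\mathsf K_2|)/(1+\vartheta)$. Hence
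$$\operatorname{mix}^\psi(A,A')\le2\vartheta(1+\operatorname{tr}\mathsf K_1)\le K(|A|+|A'|)^2\operatorname{dist}(A,A')^{-r}.$$

*3. Gibbs processes.* The field multiplies the activity by $e^\psi\le e^\delta$. The process is thus dominated by a fixed Poisson process of small intensity, which bounds the moments. By the disagreement coupling [3, 20], the influence on $A$ of a boundary condition at distance $D$ is at most the probability that this Poisson process links the two by steps within the interaction range. For small activity, this probability is at most $K|A|e^{-D/K}$.

*4. Finitely dependent processes.* Enlarging the cubes, we may assume that unions of cubes that do not touch carry independent configurations, with at most $n$ points per cube. For each cube meeting the support of $\psi$, write
$$e^{\Phi(\psi\mathbf 1_{\Delta_z})+\delta n}=1+u_z,\qquad0\le u_z\le e^{2\delta n}-1.$$
Expanding the product shows that $P^\psi$ is the first marginal of a pair $(\Phi,U)$ whose law is proportional to $P(d\Phi)\prod_{z\in U}u_z$. Given $\Phi$, the sites belong to $U$ independently, each with probability at most $e^{2\delta n}-1$.

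Take two independent pairs $(\Phi,U)$ and $(\Phi',U')$. For small $\delta$, counting paths shows that $U\cup U'$ contains a chain of touching cubes from $A$ to $A'$ with probability at most $K|A|e^{-\operatorname{dist}(A,A')/K}$.

Fix a value of $U\cup U'$ with no such chain. Let $\mathcal C$ be the union of $A$ and of the components of $U\cup U'$ that touch it. Expectations under $P$ factorize between $\mathcal C$ and the remaining cubes of $A'\cup U\cup U'$. Exchanging $U\cap\mathcal C$ with $U'\cap\mathcal C$ then shows that, given this value, $(\Phi\cap A,\Phi\cap A')$ and $(\Phi'\cap A,\Phi\cap A')$ have the same law. Unconditionally, the second pair has independent components. Hence $\operatorname{mix}^\psi(A,A')$ is at most the probability of a chain. ∎
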